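# The Krein–von Neumann extension is an extension by continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tarcsay and Titkos characterized the partially defined operators on a weak-\* sequentially complete anti-dual pair that have an everywhere defined positive extension, and showed that there is then a smallest one. We give a short, self-contained proof of their theorem. A change of variable in a supremum shows that the domain of the operator is automatically dense for a natural seminorm. The smallest positive extension is then the extension by continuity. No auxiliary Hilbert space, Riesz representation theorem, adjoint or compactness argument is used.

## 1. The theorem

An *anti-dual pair* consists of complex vector spaces $E,F$ and a map $\langle\cdot,\cdot\rangle:F\times E\to\mathbb C$ that is linear in the first variable, conjugate linear in the second, and separates the points of both spaces. The pairing induces the weak topologies $\sigma(E,F)$ and $\sigma(F,E)$. The pair is *$w^*$-sequentially complete* if every $\sigma(F,E)$-Cauchy sequence converges in $F$.

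A set $V\subseteq F$ is $\sigma(F,E)$-bounded if the function $y\mapsto\sup_{f\in V}|\langle f,y\rangle|$ is finite on $E$. It is bounded in the strong topology $\beta(F,E)$ if this function is bounded on every $\sigma(E,F)$-bounded subset of $E$.

Let $D\subseteq E$ be a linear subspace. A linear map $A:D\to F$ is *positive* if $\langle Ax,x\rangle\ge0$ for all $x\in D$. By polarization, a positive map is symmetric:
$$\langle Ax,u\rangle=\overline{\langle Au,x\rangle}\qquad(x,u\in D).$$
In particular, a positive map $B:E\to F$ is automatically weakly continuous, because each functional $y\mapsto\langle By,z\rangle=\overline{\langle Bz,y\rangle}$ is weakly continuous. We write $B_1\le B_2$ if $B_2-B_1$ is positive.

**Theorem** (Tarcsay–Titkos [12, Theorem 3.1]). *Let $\langle F,E\rangle$ be a $w^*$-sequentially complete anti-dual pair, let $D\subseteq E$ be any linear subspace, and let $A:D\to F$ be linear. Put*
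$$W=\{Ax:\ x\in D,\ \langle Ax,x\rangle\le1\}.$$
*The following are equivalent.*

- (i) *$A$ has a weakly continuous positive extension $E\to F$.*
- (ii) *$W$ is $\beta(F,E)$-bounded.*
- (iii) *$W$ is $\sigma(F,E)$-bounded.*
- (iv) *For every $y\in E$ there is $M_y\ge0$ such that $|\langle Ax,y\rangle|^2\le M_y\langle Ax,x\rangle$ for all $x\in D$.*

*If these conditions hold, there is a positive extension $A_N:E\to F$ of $A$, the Krein–von Neumann extension, such that $A_N\le B$ for every positive extension $B:E\to F$ of $A$.*

The definition of $W$ presupposes that the numbers $\langle Ax,x\rangle$ are real, and we read this as part of (ii) and (iii). This convention is implicit in [12], and it is needed. If nonreal values were simply discarded, the map $Ax=ix$ on $\mathbb C$ would have $W=\{0\}$ but no positive extension.

## 2. Earlier proofs and what is new

In Hilbert space the smallest positive extension goes back to von Neumann and Krein [4]. Ando and Nishio [1] described its quadratic form as $\sup_x|\langle Ax,y\rangle|^2/\langle Ax,x\rangle$. Sebestyén [5] characterized the operators that have a bounded positive extension.

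The simplest proof of the theorem previously known to me is that of [12]. It uses the factorization method of Sebestyén and Stochel [6, 7] and runs as follows.

1. Check that $(Ax\mid Au)=\langle Ax,u\rangle$ is a well-defined, definite inner product on $\operatorname{ran}A$.
2. Complete $\operatorname{ran}A$ to a Hilbert space $H_A$.
3. Extend the inclusion $\operatorname{ran}A\to F$ by continuity to $J:H_A\to F$.
4. Form the adjoint $J^*:E\to H_A$, using the Riesz representation theorem.
5. Show that $J^*x=Ax$ on $D$, so that $JJ^*$ extends $A$.
6. Compute the quadratic form of $JJ^*$ and deduce minimality.

Condition (ii) is then obtained from the weak compactness of the Hilbert unit ball and the absorption lemma for barrels.

The same factorization is used for Banach spaces in [8] and in the later treatment of Krein's theory in [9]. It remains the basic tool in the 2026 paper [11] on anti-dual pairs. The related work [3] on block operators over linear spaces also factors through a Hilbert space.

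**What is new** is a construction of $A_N$ that stays inside $E$ and $F$. It keeps item 3, the extension by continuity, and applies it to $A$ itself. Items 1, 2, 4 and 5 are replaced by the elementary identity (3) below. Positivity and minimality then follow from two one-line computations.

The two supremum formulas for $\langle A_Ny,y\rangle$ are known, and [12] derives them from the factorization. The density of $D$ for the quadratic form of $A_N$ is also known. In Hilbert space theory it is called the *extremality* of $A_N$; see [2]. Our point is that this density can be proved first, before any extension exists, and that it then produces the extension. Identity (3) is an analogue of the classical error identity of the Ritz method.

For (ii) we use the gliding hump argument in the form given by Sokal [10]. That step is a case of the Banach–Mackey theorem, and no novelty is claimed for it. It is written out so that the proof depends on no cited result.

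## 3. Proof of the theorem

Clearly (ii) implies (iii). Moreover, each of the four conditions forces $A$ to be positive. For (i) this is obvious, and in (iv) take $y=x$. For (iii), note that if $\langle Ax,x\rangle<0$, then $W$ contains every multiple of $Ax$, so $\langle\cdot,x\rangle$ is unbounded on $W$.

We may therefore assume that $A$ is positive. For $x\in D$ and $y\in E$ put
$$p(y)=\sup_{f\in W}|\langle f,y\rangle|\in[0,\infty],\qquad \varphi(x,y)=2\operatorname{Re}\langle Ax,y\rangle-\langle Ax,x\rangle .$$

### Step 1. (i) ⇒ (iii) ⇔ (iv)

With the conventions $0/0=0$ and $t/0=\infty$ for $t>0$, all $a\ge0$ and $c\in\mathbb C$ satisfy
$$\sup_{\lambda\in\mathbb C,\ |\lambda|^2a\le1}|\lambda c|^2=\frac{|c|^2}{a}=\sup_{\lambda\in\mathbb C}\bigl(2\operatorname{Re}(\lambda c)-|\lambda|^2a\bigr).$$
Put $a=\langle Ax,x\rangle$ and $c=\langle Ax,y\rangle$, and take the supremum over $x\in D$:
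$$p(y)^2=\sup_{x\in D}\frac{|\langle Ax,y\rangle|^2}{\langle Ax,x\rangle}=\sup_{x\in D}\varphi(x,y).\tag{1}$$
Thus (iii) and (iv) both say that $p$ is finite.

If $B:E\to F$ is a positive extension of $A$, then $\langle By,y\rangle-\varphi(x,y)=\langle B(y-x),y-x\rangle\ge0$. Hence
$$p(y)^2\le\langle By,y\rangle\qquad(y\in E),\tag{2}$$
and (i) implies (iii).

### Step 2. (iii) ⇒ (i), and minimality

Suppose that $p$ is finite. By its definition it is then a seminorm on $E$. For $x,u\in D$ and $y\in E$, expanding $\langle A(x+u),x+u\rangle$ gives
$$\varphi(x+u,y)=\varphi(x,y-u)+\varphi(u,y).$$
Take the supremum over $x\in D$. Since $D+u=D$, formula (1) yields
$$\boxed{\,p(y)^2=p(y-u)^2+\varphi(u,y)\,}\qquad(u\in D,\ y\in E).\tag{3}$$
This identity has two consequences.

*The domain is dense.* By (1), $\varphi(u,y)$ comes arbitrarily close to $p(y)^2$. So for every $y\in E$ there are $u_n\in D$ with $p(y-u_n)\to0$.

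*The operator is continuous.* Taking $y=u$ in (3) gives $p(u)^2=\langle Au,u\rangle$. So by (1),
$$|\langle Au,z\rangle|\le p(u)\,p(z)\qquad(u\in D,\ z\in E).\tag{4}$$

Now extend by continuity. If $u_n\in D$ and $p(y-u_n)\to0$, then $(Au_n)$ is $\sigma(F,E)$-Cauchy by (4), and we define
$$A_Ny=\lim_{n\to\infty}Au_n\in F.$$
By (4) again, the limit does not depend on the sequence. Linear combinations of approximating sequences show that $A_N$ is linear, and constant sequences show that it extends $A$.

Finally, $p(u_n)\to p(y)$, so (4) gives
$$\langle A_Ny,y\rangle=\lim_{n\to\infty}\bigl(p(u_n)^2+\langle Au_n,y-u_n\rangle\bigr)=p(y)^2 .\tag{5}$$
Thus $A_N$ is positive, and hence weakly continuous. By (2) it is the smallest positive extension of $A$.

### Step 3. (iii) ⇒ (ii)

Suppose that $p$ is finite but unbounded on a $\sigma(E,F)$-bounded set $Y$. Choose $y_n\in Y$ and $f_n\in W$ with
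$$p(y_n)\ge n4^n,\qquad|\langle f_n,y_n\rangle|\ge\tfrac12p(y_n).$$
Put $s_0=0$ and $s_n=s_{n-1}\pm4^{-n}f_n$. Since $\max(|\alpha+\beta|,|\alpha-\beta|)\ge|\beta|$, the signs can be chosen successively so that
$$|\langle s_n,y_n\rangle|\ge\tfrac12\,4^{-n}p(y_n).$$
For $m>n$ and $z\in E$ we have
$$|\langle s_m-s_n,z\rangle|\le\sum_{k>n}4^{-k}p(z)=\tfrac13\,4^{-n}p(z).$$
So $(s_n)$ has a weak limit $s\in F$, and
$$|\langle s,y_n\rangle|\ge\bigl(\tfrac12-\tfrac13\bigr)4^{-n}p(y_n)\ge n/6 .$$
This contradicts the boundedness of $Y$. The theorem is proved. ∎

## 4. What else the proof gives

**The quadratic form.** Equations (1) and (5) contain both formulas for $\langle A_Ny,y\rangle$ obtained in [12].

**An approximation with an error bound.** Apply (4) to $u_n-u$, let $n\to\infty$, and use (3). This gives
$$|\langle A_Ny-Au,z\rangle|^2\le\bigl(p(y)^2-\varphi(u,y)\bigr)\,p(z)^2\qquad(u\in D,\ y,z\in E).$$
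By Step 3, $p$ is bounded on weakly bounded sets. Hence $Au_n\to A_Ny$ in the strong topology $\beta(F,E)$ for every maximizing sequence $(u_n)$ of $\varphi(\cdot,y)$.

**A weaker completeness hypothesis.** Completeness was applied only to the sequences $(Au_n)$ and $(s_n)$. Each is a sequence $(g_n)$ satisfying
$$|\langle g_m-g_n,z\rangle|\le\varepsilon_n\sup_{f\in V}|\langle f,z\rangle|\qquad(m>n,\ z\in E),$$
where $\varepsilon_n\to0$ and $V\subseteq F$ is weakly bounded. So the theorem holds, with the same proof, whenever all such sequences converge weakly. This is the condition known as local, or Mackey, completeness of $F$.

For example, the condition holds when $F$ is any Banach space and $E$ is its topological anti-dual, with $\langle f,y\rangle=\overline{y(f)}$. In that case $V$ is norm bounded by the uniform boundedness theorem, so $(g_n)$ is norm Cauchy. This covers $F=c_0$ and $E=\ell^1$, a pair that is not $w^*$-sequentially complete.
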